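\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CM}{\mathcal M}
\newcommand{\CD}{\mathcal D}
\newcommand{\CU}{\mathcal U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Completeness of intertwining periods]{Completeness of local intertwining periods for tempered symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,H)$ be a tempered symmetric pair over a local field of characteristic zero, Archimedean or not. We prove that the $H$-invariant linear forms on a representation induced from a square-integrable one have a basis of normalized intertwining periods, the normalizing factors being matrices, and we compute the multiplicity. The same holds after any dominant twist. Lu and Matringe conjectured such a statement for unimodular pairs, with scalar factors. We show by examples that scalar factors do not suffice, and that temperedness cannot be dropped.
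\end{abstract}
\maketitle

Let $(G,H)$ be a reductive symmetric pair over a local field $F$ of characteristic zero, let $P=MU$ be a parabolic subgroup of $G$, and let $\sigma$ be a square-integrable representation of $M$. An admissible $P$-orbit in $G/H$ turns an equivariant linear form on $\sigma$ into a meromorphic family of $H$-invariant forms on induced representations, called an intertwining period. Open orbits are treated in \cite{BrD}, \cite{CD} and \cite{BD}. General admissible orbits are treated in \cite{MOY}, where convergence is proved under a unimodularity assumption. Chen and Matringe \cite{CM} recently removed this assumption for non-Archimedean $F$.

Lu and Matringe \cite[Conjecture 1]{LM} conjectured that for unimodular pairs the regularized values of these families, and even suitably normalized values, span $\Hom_H(I_P^G(\sigma),\BC)$. They suggested in \cite[Remark 2.7]{LM} that this might extend to tempered pairs. Their evidence consists of the group case, the $p$-adic unitary periods of \cite{FLO} and \cite{BP3}, some multiplicity one pairs attached to inner forms of $\GL_n$, and some $p$-adic pairs of rank one. For wider classes of pairs there are the Plancherel and Paley--Wiener theorems of \cite{BS} and \cite{DHS}, the description of the Plancherel support in \cite{AHNS}, and the criterion for distinction in families of \cite{CC}. These works do not express the invariant forms in terms of the periods of $\sigma$ at points where the periods have poles.

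We answer the question for all tempered pairs, over $\BR$ as well as over $p$-adic fields. One correction is necessary: periods which depend on the same space of parameters must be normalized together, by a matrix. With scalar factors both parts of the conjecture fail, already for a Galois pair attached to $\SL_2$. With matrix factors, Theorem \ref{main} gives a basis of $\Hom_H(I_P^G(\sigma),\BC)$ and a formula for its dimension. The orbits that contribute are those whose space of parameters meets a chamber cut out by the zeros of the Plancherel density of $G$.

Section \ref{s1} contains preliminaries on tempered pairs, and Section \ref{s2} states the theorem. Section \ref{s3} constructs the periods without the unimodularity assumption. In Section \ref{s4} we use the geometric lemma to describe the $H$-coinvariants of the formal family of induced representations. Section \ref{s5} is the analytic part: we bound the poles of the periods by integrating wave packets over $H$. In Section \ref{s6} we prove a symmetry of the zeros of the Plancherel density. It allows us to conclude in Section \ref{s7} by the invariant theory of reflection groups. The counterexamples are in Section \ref{s8}.

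\tableofcontents

\section{Tempered symmetric pairs}\label{s1}

We take $F=\BR$ in the Archimedean case. Representations are then smooth Fr\'echet of moderate growth, and linear forms are continuous. Let $G$ be the group of $F$-points of a connected reductive group, $\theta$ an $F$-involution, and $H=G^\theta$. Put $g\cdot x=gx\theta(g)^{-1}$ and $X=G\cdot e\simeq G/H$. For $x\in X$ let $\theta_x=\Ad(x)\circ\theta$, and denote by $Q_x$ the group of $\theta_x$-fixed points of a subgroup $Q$. A parabolic subgroup $Q$ is \emph{$\theta_x$-split} if $\theta_x(Q)$ is opposite to $Q$. The split center of a Levi subgroup $L$ is $A_L$. Cocharacters are defined over $F$.

We use the following facts.
\begin{itemize}
\item A parabolic subgroup $Q$ has finitely many orbits on $X$ and contains a $\theta_x$-stable maximal split torus. The orbit $Q\cdot x$ is open if $Q$ is $\theta_x$-split, and closed if $Q$ is $\theta_x$-stable \cite{HW}.
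\item The space $\Hom_H(\pi,\chi)$ is finite dimensional for $\pi$ of finite length and $\chi$ a positive character \cite{D}, \cite{KO}.
\item There is a polar decomposition $G=H\mathcal A\omega$, where $\omega$ is compact and $\mathcal A$ is a finite union of split tori on which $\theta$ is the inversion (classical over $\BR$, and \cite{BO} otherwise).
\end{itemize}

For a positive character $\chi$ and a cocharacter $Z$, write $\chi(Z(t))=|t|^{\langle\chi,Z\rangle}$. If $L$ is a $\theta_x$-stable Levi subgroup and $Z$ is a cocharacter of $L_x$, with weight spaces $\mathfrak l_n$, set
\[\varphi_L(Z)=-\tfrac12\sum_{n>0}n\tr(\theta_x\mid\mathfrak l_n)=\varphi_L(-Z).\]
Call a positive character $\chi$ of $L_x$ \emph{small} if $|\langle\chi,Z\rangle|\le\varphi_L(Z)$ for all $Z$.

Let $\Xi$ be the Harish-Chandra function of $G$, let $\varsigma=1+\log\|\cdot\|$, and let $\mathcal C(G)$ be the Harish-Chandra Schwartz space. By the Cartan decomposition of $H$ and the usual estimates for $\Xi$, a positive character $\chi$ of $H$ is small if and only if
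\begin{equation}\label{conv}
\int_H\Xi(h)\varsigma(h)^{-d}\chi(h)\,dh<\infty\qquad\text{for large }d.
\end{equation}
The pair $(G,H)$ is \emph{tempered} if $L^2(H\backslash G)$ is a tempered representation. This holds if and only if the trivial character is small, that is, $\varphi_G\ge0$ (see \cite{BK} and \cite[Section 2.7]{BP1}).

For a parabolic subgroup $Q$ put $\delta_x^Q=\delta_{Q_x}\delta_Q^{-1/2}$, a character of $Q_x$.

\begin{lem}\label{modulus}
Let $Q=LU_Q$ be defined by a cocharacter $Y$ of a $\theta_x$-stable split torus. Put $Z_0=Y+\theta_xY$, and let $N$ be the unipotent radical of $L\cap\theta_x(Q)$.
\begin{enumerate}[(a)]
\item We have $\langle\delta_x^Q,Z_0\rangle=\frac12\tr(\ad Z_0\mid\mathfrak n)-\varphi_G(Z_0)$.
\item Suppose $\theta_x(L)=L$. The restriction of $\delta_x^Q$ to $L_x$ depends only on the set of $\theta_x$-fixed roots of $A_L$ in $U_Q$, and is trivial if this set is empty. If $(G,H)$ is tempered and $\langle\delta_x^Q,Z_0\rangle=0$, then it is small, and $(L,L_x)$ is tempered.
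\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ be the torus, $Z$ a $\theta_x$-fixed cocharacter of $T$, and $\mathfrak s=\mathfrak q\cap\theta_x\mathfrak q$. As $\mathfrak q_x=\mathfrak s^{\theta_x}$,
\[2\langle\delta_x^Q,Z\rangle=\tr(\theta_x\ad Z\mid\mathfrak s)-\tr(\ad Z\mid\mathfrak q/\mathfrak s).\]
Only $\theta_x$-fixed weights $a$ of $T$ contribute to the first trace, and those with $a(Y)=0$ cancel under $a\mapsto-a$. In the second trace the weights with $a(Y)>0>a(\theta_xY)$ cancel under $a\mapsto-\theta_xa$, and the others are opposite to the weights of $\mathfrak n$. Hence
\[2\langle\delta_x^Q,Z\rangle=\tr(\ad Z\mid\mathfrak n)+\sum_{\theta_xa=a,\ a(Y)>0}a(Z)\tr(\theta_x\mid\fg_a).\]
This gives (a). For (b), let $Z$ be any cocharacter of $L_x$, and take for $T$ the torus generated by $A_L$ and $Z$. The formula gives the first assertion. For large $k$ it also gives
\[\varphi_G(kZ_0+Z)=\varphi_L(Z)-\langle\delta_x^Q,kZ_0+Z\rangle,\]
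which implies the second.
\end{proof}

A pair is unimodular in the sense of \cite{LM} if $\delta_x^Q=1$ whenever $\theta_x(L)=L$. By (a), such a pair has $\varphi_G=0$, so it is tempered.

\begin{lem}\label{schwartz}
Let $\pi$ be a tempered unitary representation of finite length, $\chi$ a small character of $H$, $\xi\in\Hom_H(\pi,\chi)$ and $v\in\pi$. For $\Psi\in\mathcal C(G)$ we have
\[\xi(\pi(\Psi)v)=\int_G\Psi(g)\xi(\pi(g)v)\,dg,\]
and the integral converges absolutely.
\end{lem}
\begin{proof}
Put $\mathcal S=\omega_H\mathcal A\omega$, with $\omega_H$ a compact neighbourhood of $e$ in $H$. The usual wavefront argument gives $|\xi(\pi(g)v)|\ll\Xi(g)$ on $\mathcal S$, as follows.

For $a\in\mathcal A$, one of finitely many $\theta$-split parabolic subgroups $Q$ is not expanded by $\Ad(a^{-1})$. Since $H\times Q\to G$ is a submersion, for $\phi\in C_c^k(Q)$ with $k$ large the form $\xi\circ\pi(\phi)$ is given by a vector which is as differentiable as we wish. Its matrix coefficients are therefore $O(\Xi)$ by \cite{CHH}. If $F$ is $p$-adic, $\pi(a)v=\pi(\phi)\pi(a)v$ for some $\phi$ independent of $a$. If $F=\BR$, an elliptic parametrix writes the Dirac mass of $Q$ as $\sum\phi_i*u_i$ with $u_i\in U(\mathfrak q)$, and the $\Ad(a^{-1})u_i$ stay bounded. In both cases the bound follows, uniformly for $v$ in a compact set.

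For $g\in\mathcal S$ and $h\in H$ we have $\varsigma(g)\ll\varsigma(\theta(g)^{-1}g)\ll\varsigma(hg)$. Thus $\int_G|\Psi(g)\xi(\pi(g)v)|\,dg$ is bounded by a seminorm of $\Psi$ times
\[\int_H\chi(h)\int_{\mathcal S}\Xi(hg)\varsigma(hg)^{-n}\,\Xi(g)\varsigma(g)^{-n}\,dg\,dh.\]
For large $n$ the inner integral is $O(\Xi(h)\varsigma(h)^{-d})$, so this is finite by \eqref{conv}. The identity follows from the density of $C_c^\infty(G)$.
\end{proof}

The first half of the next proof is a twisted version of the theorem of C.~Zhang \cite{Z} that periods of square-integrable representations are integrals of matrix coefficients.

\begin{prop}\label{twist}
Let $\sigma$ be an irreducible square-integrable representation of $G$, and $\chi$ a small character of $H$ trivial on $A_G\cap H$. Then $\dim\Hom_H(\sigma,\chi)=\dim\Hom_H(\sigma,\BC)$.
\end{prop}
\begin{proof}
We may assume that $\sigma$ is trivial on $A_G\cap H$. Its matrix coefficients are $O(\Xi^{1+\epsilon})$ for some $\epsilon>0$. Hence
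\[p_t(v,v')=\int_{A_G\cap H\backslash H}\langle\sigma(h)v,v'\rangle\chi(h)^{-t}\,dh\]
is holomorphic for $t$ in a complex neighbourhood of $[0,1]$.

Let $t\in[0,1]$, let $\xi\in\Hom_H(\sigma,\chi^t)$, and let $u$ be a unit vector. Apply Lemma \ref{schwartz} to $\langle v,\sigma(g)u\rangle$ times a cutoff function along $A_G$. Schur orthogonality gives, with $d(\sigma)$ the formal degree,
\[\xi(v)=d(\sigma)\int_{A_GH\backslash G}p_t(v,\sigma(g)u)\,\xi(\sigma(g)u)\,dg.\]
So the forms $p_t(\cdot,v')$ span the finite dimensional space $\Hom_H(\sigma,\chi^t)$.

Choose a basis among them. It extends to holomorphic families which are independent over the meromorphic functions. If their values at some $t_0\in[0,1]$ satisfy a linear relation, replace one family by the corresponding combination divided by $t-t_0$. This lowers the order at $t_0$ of a nonzero minor, so after finitely many steps the values are independent. Thus $\dim\Hom_H(\sigma,\chi^{t_0})\ge\dim\Hom_H(\sigma,\chi^t)$ for all $t,t_0\in[0,1]$.
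\end{proof}

\section{Description of the result}\label{s2}

From now on $(G,H)$ is tempered, $M$ is a Levi subgroup, and $\sigma$ is an irreducible square-integrable representation of $M$, in particular unitary. The letters $P=MU$ and $P'=MU'$ denote parabolic subgroups with Levi component $M$.

Put $\fa=\fa_M^*$. We identify characters and cocharacters of split tori by scalar products coming from a $G$-invariant and $\theta$-invariant form. Let $\Sigma(P)$ be the set of indivisible roots of $A_M$ in $U$, and let $P(Y)$ be the parabolic subgroup whose chamber contains a regular $Y\in\fa$. For $\lambda\in\fa_\BC$ we realize $\pi_\lambda=I_P^G(\sigma[\lambda])$ on a fixed space $I_P$ by restriction to a maximal compact subgroup $K$ in good position. The flat section attached to $f\in I_P$ is $f_\lambda$.

\subsection{Intertwining periods}
A \emph{vertex} is a point $x\in X$ with $\theta_x(M)=M$. Then $P_x=M_xU_x$, and two vertices in the same $P$-orbit lie in the same $M$-orbit (\cite[Section 6]{O}, \cite[Lemma 1.1 and Remark 2.3]{LM}). Sums over vertices are over representatives of the $M$-orbits. Put
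\[V_x=\{\lambda\in\fa:\theta_x\lambda=-\lambda\},\qquad E_x^P=\Hom_{M_x}(\sigma,\delta_x^P).\]
By Lemma \ref{modulus}(b) and Proposition \ref{twist},
\begin{equation}\label{dimE}
\dim E_x^P=\begin{cases}\dim\Hom_{M_x}(\sigma,\BC)&\text{if $\delta_x^P$ is trivial on $A_M\cap M_x$},\\0&\text{otherwise.}\end{cases}
\end{equation}
For $x=g_x\cdot e$, $\ell\in E_x^P$ and $\lambda\in V_{x,\BC}$, the intertwining period is the meromorphic continuation (Proposition \ref{periods}) of
\begin{equation}\label{J}
J_x^P(\ell,\lambda)f=\int_{P_x\backslash G_x}\ell(f_\lambda(hg_x))\,dh.
\end{equation}
For a subspace $V$ of $\fa$ we group these together:
\[E_V^P=\bigoplus_{V_x=V}E_x^P,\qquad J_V^P((\ell_x),\lambda)=\sum_{V_x=V}J_x^P(\ell_x,\lambda).\]
We also view $J_x^P(\lambda)$ and $J_V^P(\lambda)$ as maps from $I_P$ to the duals of $E_x^P$ and $E_V^P$. We drop $P$ when it is fixed.

\subsection{The Plancherel density}
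Let $A_{P'|P}(\lambda):I_P\to I_{P'}$ be the standard intertwining operator. Let $\mu=\prod_{\alpha\in\Sigma(P)}\mu_\alpha$ be the Harish-Chandra $\mu$-function of $\sigma[\lambda]$. Put
\[\Sigma_\sigma=\{\pm\alpha:\mu_\alpha(0)=0\},\qquad\varpi(\lambda)=\prod_{\alpha\in\Sigma_\sigma\cap\Sigma(P)}\langle\alpha,\lambda\rangle.\]
Up to sign, $\varpi$ is independent of $P$. A \emph{unit} is a function holomorphic and nonzero at $0$. Let $\CU$ be a small ball around $0$ in $i\fa$.

We need the following results of Harish-Chandra, Knapp--Stein, Silberger and Arthur. For the first two see \cite{KS}, \cite{Si}, \cite[Theorem 2.1]{A1} and \cite[Section 2]{A2}. For the third see \cite{Wa} and \cite[Theorem 2.6.1]{BP2}.
\begin{enumerate}
\item[(H1)] The function $\mu$ is a unit times $\varpi^2$. The normalized operators $R_{P'|P}(\lambda)$ are unitary on $i\fa$, and holomorphic and invertible near $0$. Up to a unit, $R_{P'|P}(\lambda)$ is the product of $A_{P'|P}(\lambda)$ and the $\langle\alpha,\lambda\rangle$ for $\alpha\in\Sigma_\sigma\cap\Sigma(P)\setminus\Sigma(P')$.
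\item[(H2)] The reflections in the roots of $\Sigma_\sigma$ generate a subgroup $W$ of $N_G(M)/M$ which fixes $\sigma$ and preserves $\Sigma_\sigma$. For $w\in W$ there are operators $R_w(\lambda):\pi_\lambda\to\pi_{w\lambda}$, unitary on $i\fa$ and holomorphic near $0$, with $R_{ww'}(\lambda)=R_w(w'\lambda)R_{w'}(\lambda)$ and $R_w(0)=1$.
\item[(H3)] For smooth $f,f':\CU\to I_P$ and $\phi\in C_c^\infty(\CU)$, the wave packet
\[\Psi_{f,f',\phi}(g)=\int_\CU\phi(\lambda)\langle f(\lambda),\pi_\lambda(g)f'(\lambda)\rangle|\varpi(\lambda)|^2\,d\lambda\]
lies in $\mathcal C(G)$ and depends continuously on the data. Moreover $\pi_0(\Psi_{f,f',\phi})v=c\,\phi(0)\sum_r\langle v,rf'(0)\rangle\,rf(0)$. Here $c>0$, and $r$ runs over a finite family of unitary automorphisms of $\pi_0$ which contains the identity.
\end{enumerate}

\subsection{The theorem}
Fix $P$, and let $\nu\in\fa$ lie in the closure of its chamber. The setting of \cite{LM} is $\nu=0$. Let $\CD$ be the set of those subspaces $V_x$ which contain $\nu$ and meet the open cone
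\[C=\{\lambda\in\fa:\ \langle\alpha,\lambda\rangle>0\text{ for all }\alpha\in\Sigma_\sigma\cap\Sigma(P)\text{ orthogonal to }\nu\}.\]

\begin{thm}\label{main}
Let $(G,H)$ be a tempered symmetric pair over a local field of characteristic zero, and let $\sigma$, $P$, $\nu$ be as above. For each $V\in\CD$ there is a generically invertible meromorphic function $\mathfrak n_V:V_\BC\to\mathrm{End}(E_V)$ such that the normalized periods
\[\mathfrak J_V(\ell,\lambda)=J_V(\mathfrak n_V(\lambda)\ell,\lambda),\qquad\ell\in E_V,\]
are holomorphic at $\lambda=\nu$, and such that $(\ell_V)\mapsto\sum_V\mathfrak J_V(\ell_V,\nu)$ is an isomorphism
\[\bigoplus_{V\in\CD}E_V\simeq\Hom_H(I_P^G(\sigma[\nu]),\BC).\]
In particular
\[\dim\Hom_H(I_P^G(\sigma[\nu]),\BC)=\sum_{x:\ V_x\in\CD}\dim\Hom_{M_x}(\sigma,\delta_x^P).\]
\end{thm}

The matrix $\mathfrak n_V$ is not canonical. For $\nu=0$ it is the inverse of the matrix of values of the periods on suitable test vectors.

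\begin{cor}\label{scalar}
Take $\nu=0$. If $\mu(0)\ne0$, or if $\dim E_V\le1$ for all $V\in\CD$, then both parts of \cite[Conjecture 1]{LM} hold for $\sigma$ as stated there.
\end{cor}

\section{Basic properties of intertwining periods}\label{s3}

For an open $P$-stable subset $\Omega$ of $X$, let $I_P(\Omega)$ be the space of $f\in I_P$ supported in $\{g:g\cdot e\in\Omega\}$. From now on $V$ denotes a subspace of the form $V_x$. We write $Y=Y^-+Y^+$ according to $\fa=V\oplus V^\perp$.

Say that $P$ is \emph{adapted} to $V$ if the closure of its chamber contains a nonempty open subset of $V$. This corresponds to the maximal vertices of \cite{MOY}. A generic point of this open subset defines a parabolic subgroup $Q=LU_Q\supset P$, and the roots of $L$ are those orthogonal to $V$. Let $\Omega_V$ be the open set of $y\in X$ such that $Q$ is $\theta_y$-split.

\begin{lem}\label{adapted}
The $Q$-orbits in $\Omega_V$ have representatives $y$ such that $\theta_y(L)=L$ and $V$ is the $(-1)$-eigenspace of $\theta_y$ on $\fa_L^*$. A vertex $x'$ lies in $\Omega_V$ if and only if $V_{x'}\supset V$, and it then lies in some $L\cdot y$. If $V_{x'}=V$, then $P\cap L$ is $\theta_{x'}$-stable and $P\cdot x'$ is closed in $\Omega_V$.
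\end{lem}
\begin{proof}
Let $\bar Q$ be opposite to $Q$ with respect to $L$. Each $Q$-orbit in $\Omega_V$ contains exactly one $L$-orbit of points $y$ with $\theta_y(Q)=\bar Q$. A vertex in $\Omega_V$ has this property, and so does a vertex $x'$ with $V_{x'}\supset V$. If $y$ has it and $V_x=V$, then $yx^{-1}$ normalizes $Q$ and $\bar Q$, so lies in $L$. Thus $\theta_y=\theta_x$ on $\fa_L^*$. Finally, if $V_{x'}=V$ then $\theta_{x'}$ fixes every root of $L$.
\end{proof}

For $p$-adic $F$ the next proposition is contained in \cite{CM}, and for unimodular vertices in \cite{MOY}. We include a proof that covers $\BR$. The reduction to adapted subgroups is that of \cite{MOY}. The estimate on the open cell goes back to \cite{BrD} and \cite{BD}; see also \cite{CM}.

\begin{prop}\label{periods}
Let $x$ be a vertex and $V=V_x$.
\begin{enumerate}[(a)]
\item The integral \eqref{J} converges absolutely for $\re\lambda$ in a nonempty open subset of $V$, and extends to a meromorphic family of $H$-invariant forms.
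\item If $P\cdot x\cap\Omega$ is closed in $\Omega$, then on $I_P(\Omega)$ this family is entire and given by \eqref{J}. In particular it vanishes there if $x\notin\Omega$.
\item Let $P=P(Y)$ and $P'=P(Y^-+tY^+)$ with $0<t\le1$. Then $E_x^P=E_x^{P'}$ and $U'_x\backslash U_x\simeq(U\cap U')\backslash U$. For compatible measures, $J_x^{P'}=J_x^P\circ A_{P|P'}$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose first that $P$ is adapted to $V$. We may take $x=e$. Write $h\in H$ as $muk$ with $m\in L$, $u\in U_Q$ and $k\in K$. Then
\[\theta(u)^{-1}\cdot\theta(m)^{-1}m\cdot u=\theta(k)k^{-1}.\]
The open cell $\bar QQ$ is the nonvanishing locus of the determinant of the $\mathfrak u_Q$-block of $\Ad(g)$. At the displayed point, which stays in a compact subset of $G$, this determinant has absolute value $\delta_Q(m)^2$. Hence $\delta_Q(m)\ll1$ and $\|u\|+\|\theta(m)^{-1}m\|\ll\delta_Q(m)^{-n}$ for some $n$.

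By the polar decomposition of $L$, after a left translation of $h$ by $L_e$ and an increase of $n$, we have $\|m\|+\|h\|\ll\delta_Q(m)^{-n}$. The quotient $P_e\backslash L_e$ is compact. If $\re\lambda-2s\rho_Q$ stays in a bounded subset of $V$, moderate growth therefore gives
\[\int_{P_e\backslash L_e}|\ell(f_\lambda(lh))|\,dl\ll\delta_Q(m)^{s-n'},\]
with $n'$ independent of $s$. Norm balls in $H$ have polynomial volume growth, so \eqref{J} converges absolutely for large $s$. It is the open period attached to an $L_e$-invariant form on $I_{P\cap L}^L(\sigma)$. It therefore continues meromorphically by \cite{BrD}, \cite{CD} and \cite{BD}; see \cite[Section 3]{MOY}.

Now take $P,P'$ as in (c), with $Y^-$ generic in $V$. They contain the same $\theta_x$-fixed roots, so $E_x^P=E_x^{P'}$. The roots of $U\cap\theta_x(U)$ are those with $\alpha(Y^+)>|\alpha(Y^-)|$, and similarly for $U'$. So $\mathfrak u_x/\mathfrak u'_x$ and $\mathfrak u/\mathfrak u\cap\mathfrak u'$ both identify with the sum of the $\fg_\alpha$ such that $\alpha(Y^+)>-\alpha(Y^-)>t\alpha(Y^+)$. This gives the isomorphism of unipotent quotients.

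For small $t$ the group $P'$ is adapted. In the region found above, Fubini's theorem shows that $J_x^P(A_{P|P'}f)$ converges absolutely and equals $J_x^{P'}f$. No root separating $P$ from $P'$ is orthogonal to $V$, so $A_{P|P'}$ is generically invertible on $V_\BC$. This proves (a). For fixed $f$ the domain of absolute convergence is a convex tube, so the continuation is independent of all choices, and (b) follows. The case of general $t$ in (c) follows from the multiplicativity of the $A_{P|P'}$ along a segment.
\end{proof}

By Weierstrass division, holomorphy of such a family at a point can be checked vector by vector.

For a vertex $x$, let $\Omega_x$ be the union of the $P$-orbits whose closure contains $x$. It is open, and $P\cdot x$ is closed in it. By (b) we can choose $e_{x,i}\in I_P(\Omega_x)$ such that
\begin{equation}\label{triang}
(J_x(0)e_{x,i})_i\text{ is a basis of }E_x^*,\qquad J_{x'}(\lambda)e_{x,i}=0\ \text{ if }x'\notin\Omega_x.
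\end{equation}

\section{The geometric lemma and the module of coinvariants}\label{s4}

Let $\mathcal R$ be a finite dimensional quotient of the local ring of $\fa_\BC$ at a point $\lambda_0$. The family $\sigma[\lambda]$ defines a representation $\sigma_{\mathcal R}$ on $\sigma\otimes\mathcal R$, which induces to a representation on $I_P\otimes\mathcal R$.

\begin{lem}\label{geom}
Let $P\cdot x$ be an orbit which is closed in $\Omega$, with $x$ chosen so that $\theta_x$ preserves a maximal split torus of $M$. Let $\xi$ be an $H$-invariant form on $I_P\otimes\mathcal R$ which vanishes on $I_P(\Omega\setminus P\cdot x)\otimes\mathcal R$ but not on $I_P(\Omega)\otimes\mathcal R$. Then
\[\langle\re\lambda_0,Y+\theta_xY\rangle\le0\]
for all $Y$ in the closed chamber of $P$. If $\re\lambda_0=0$, then $x$ is a vertex, and on $I_P(\Omega)\otimes\mathcal R$ the form $\xi$ is the integral \eqref{J} attached to an element of $\Hom_{M_x}(\sigma_{\mathcal R},\delta_x^P)$.
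\end{lem}
\begin{proof}
Let $k$ be the transverse order of $\xi$ along the orbit, with $k=0$ if $F$ is $p$-adic. By Frobenius reciprocity, and by Bruhat theory \cite{KV} if $F=\BR$, its top symbol is a nonzero element of
\[\Hom_{P_x}\big(\sigma_{\mathcal R}\otimes\mathrm{Sym}^k(\fg/(\mathfrak p+\fg_x))^*,\ \delta_x^P\big).\]
It is enough to consider cocharacters $Y$ of $A_M$ which define $P$. Put $Z=Y+\theta_xY$. Since $\mathfrak p+\fg_x$ contains $\theta_x\mathfrak p$, the weights of $Z$ on the symmetric power are at least $k$.

The unipotent subgroup of $P_x$ on which $Z$ has positive weights projects onto the unipotent radical $N$ of $M\cap\theta_x(P)$. Filter the finite dimensional factors under this subgroup and $Z$. We obtain a nonzero $N$-invariant form on $\sigma$ which is an eigenvector of $Z$. Let $\eta$ be the real part of its normalized exponent. By Lemma \ref{modulus}(a), for some $j\ge k$,
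\[\eta+j+\varphi_G(Z)+\langle\re\lambda_0,Z\rangle=0.\]
By Casselman's criterion (\cite[III.1]{Wa}, \cite[Sections 5.1 and 5.5]{W}), $\eta\ge0$, with equality only if $Z$ is central in $M$. The inequality follows. If $\re\lambda_0=0$, then $k=0$ and $\theta_xY$ is central in $M$, so that $\theta_x(M)=M$.
\end{proof}

Let $S$ be the ring of formal power series at $0\in\fa_\BC$, with maximal ideal $\fm$, and let $S_V$ be its quotient corresponding to $V$. The action of $A_M\cap M_x$ shows that
\begin{equation}\label{central}
\Hom_{M_x}(\sigma_{S/\fm^n},\delta_x^P)=E_x\otimes(S_{V_x}/\fm^nS_{V_x})^*.
\end{equation}
For the same reason, if $\CU$ is small and $\lambda\in\CU$, then $\Hom_{M_x}(\sigma[\lambda],\delta_x^P)$ is $E_x$ for $\lambda\in iV_x$ and is zero otherwise. Put
\[\CM=\varprojlim_n\ \Hom_H(I_P\otimes S/\fm^n,\BC)^*.\]
This is a finitely generated $S$-module, generated by the image of $I_P$. Its quotient by $\fm^n$ is the $n$-th term of the limit. In particular
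\[(\CM/\fm\CM)^*=\Hom_H(I_P^G(\sigma),\BC).\]
We use the operators $R_{P'|P}$ to identify these modules for the various $P$. After clearing a denominator and taking Taylor series, each period defines an $S$-linear map
\[J_x^P:\CM\to\mathrm{Frac}(S_{V_x})\otimes(E_x^P)^*.\]
Let $\CM_P(\Omega)$ be the submodule generated by the image of $I_P(\Omega)$.

\begin{prop}\label{filtration}
Let $\mathcal O$ be a $P$-orbit closed in $\Omega$. If $\mathcal O$ contains a vertex $x$, then $J_x$ induces an isomorphism
\[\CM_P(\Omega)/\CM_P(\Omega\setminus\mathcal O)\simeq S_{V_x}\otimes E_x^*.\]
Otherwise this quotient is zero. In particular the $J_x$ have no common kernel on $\CM$.
\end{prop}
\begin{proof}
The map is defined by Proposition \ref{periods}(b) and surjective by \eqref{triang}. Let $m\in\CM_P(\Omega)$ be in its kernel, or be arbitrary if there is no vertex. By Lemma \ref{geom} and \eqref{central}, a linear form on $\CM/\fm^n\CM$ which kills $\CM_P(\Omega\setminus\mathcal O)$ also kills $m$. Thus $m\in\CM_P(\Omega\setminus\mathcal O)+\fm^n\CM$ for all $n$, and Krull's intersection theorem applies.
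\end{proof}

Call $V$ \emph{regular} if $\varpi$ does not vanish identically on $V$. The group $W$ acts semilinearly on formal sections by $(wf)(w\lambda)=R_w(\lambda)f(\lambda)$, hence it acts on $\CM$. The operator $\partial$ below is the longest Demazure operator.

\begin{lem}\label{demazure}
The invariants $\CM^W$ generate $\CM$ over $S$. There is a map $\partial:\CM\to\CM^W$ with
\[\varpi\,\partial m=\sum_w\det(w)\,wm,\qquad\partial(\varpi m)=\sum_wwm.\]
The maps $J_V$ with $V$ regular have no common kernel on $\CM^W$.
\end{lem}
\begin{proof}
The operator $\Theta(\lambda)=|W|^{-1}\sum_wR_w(w^{-1}\lambda)$ satisfies $\Theta(0)=1$ and $R_w(\lambda)\Theta(\lambda)=\Theta(w\lambda)$. It therefore conjugates the action of $W$ on formal sections to the action on the variable alone. This proves the first claim. It also shows that $\sum\det(w)wf$ is divisible by $\varpi$ for every formal section $f$. The quotient defines an operator commuting with $G$, which descends to $\CM$.

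If $m\in\CM^W$ is killed by all regular $J_V$, then $\varpi m=0$ by Proposition \ref{filtration}. Hence $|W|m=\partial(\varpi m)=0$.
\end{proof}

\section{Poles of intertwining periods on the unitary axis}\label{s5}

\subsection{A positive Hermitian form}
We integrate matrix coefficients over $H$, in the spirit of \cite[Section 6]{SV}. For smooth $f,f':\CU\to I_P$, formula \eqref{conv} and (H3) define a distribution on $\CU$,
\[B(f,f')(\phi)=\int_H\Psi_{f,f',\phi}(h)\,dh.\]
It is sesquilinear over $C^\infty(\CU)$ and $H$-invariant in each variable. It is preserved by the $R_{P'|P}$ and is equivariant under $W$.

If $\phi\ge0$, then $\Psi_{f,f,\phi}$ is positive definite, so it acts as a positive operator on the tempered representation $L^2(H\backslash G)$. Testing on an approximation of the Dirac mass gives $B(f,f)(\phi)\ge0$. Thus $B(f,f)$ is a positive measure.

The space $I_P$ is nuclear or of countable dimension. After shrinking $\CU$, the Gelfand--Kostyuchenko argument (see \cite{Be}) gives a measure $\kappa$ and continuous positive semidefinite forms $b_\lambda$ on $I_P$ with
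\[B(f,f')=b_\lambda(f(\lambda),f'(\lambda))\,d\kappa(\lambda).\]
Testing on countable dense sets shows that almost every $b_\lambda$ is invariant under $\pi_\lambda(H)$ in each variable. Let $b_{V,\lambda}\,d\lambda$ be the part of $b_\lambda\,d\kappa$ which is absolutely continuous with respect to the Lebesgue measure of $iV$.

Let $V_0$ be the $(-1)$-eigenspace of $\theta$ on $\fa_G^*$. It lies in every $V_x$, and its elements define characters of $G$ trivial on $H$. So for constant $f,f'$ the measure $B(f,f')$ is locally invariant under translation by $iV_0$. The restriction of $b_\lambda\,d\kappa$ to $iV_0$ is therefore $b^0\,d\lambda$, for a fixed form $b^0$.

\begin{lem}\label{faithful}
If $B(f,f)=0$ near $0$, then $\xi(f(0))=0$ for all $\xi\in\Hom_H(\pi_0,\BC)$.
\end{lem}
\begin{proof}
Let $\Psi=\Psi_{f,f,\phi}$, where $\phi$ has small support and $\phi(0)=1$. By the Cauchy--Schwarz inequality,
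\[\int_H\Psi(hg)\,dh=B(f,\pi(g)f)(\phi)=0\qquad(g\in G).\]
So $\xi\circ\pi_0(\Psi)=0$ by Lemma \ref{schwartz}. By (H3), the image of $\pi_0(\Psi)$ contains $f(0)$.
\end{proof}

\subsection{Regularity}
Part (a) below is an analogue, for the periods of $\sigma$, of the regularity of normalized Eisenstein integrals and the Maass--Selberg relations of \cite{BS} and \cite{DHS}.

\begin{prop}\label{regular}
\begin{enumerate}[(a)]
\item Let $V$ be regular and $P$ adapted to $V$. Then $\varpi J_V^P$ is holomorphic at $0$. There is a continuous family of Hermitian norms on $E_V^*$ such that, for almost all small $\lambda\in iV$,
\[b_{V,\lambda}(f,f)=\|\varpi(\lambda)J_V^P(\lambda)f\|_\lambda^2\qquad(f\in I_P).\]
\item Suppose $\Sigma_\sigma=\emptyset$. Then, for every $P$, all the $J_x^P$ are holomorphic at $0$, and their values identify $\bigoplus_xE_x^P$ with $\Hom_H(\pi_0,\BC)$. The radical of $b^0$ is the kernel of $J_{V_0}^P(0)$, which means all of $I_P$ if no vertex has $V_x=V_0$.
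\end{enumerate}
\end{prop}
\begin{proof}
We use induction on the dimension of $G$. Step 1 deduces (a) from (b) for the pairs $(L,L_y)$ of Lemma \ref{adapted}. Steps 2 to 4 prove (b) for $G$, and use Step 1 only for $V\ne V_0$, in which case $L\ne G$.

\emph{Step 1.} The pairs $(L,L_y)$ are tempered by Lemma \ref{modulus}(b), and $L$ has no root in $\Sigma_\sigma$ because $V$ is regular. Denote their forms by $B_y$ and $b^0_y$.

Let $f,f'\in I_P(\Omega_V)$, and view their flat sections as functions with values in $I_{P\cap L}^L(\sigma[\lambda])$. On $G_yg_y$ they are compactly supported modulo $L_y$. Choose $c_y\in C_c^\infty(G_y)$ with $\int_{L_y}c_y(lh)\,dl=1$ on these supports, and put
\[p_yf(\lambda)=\int_{G_y}c_y(h)f_\lambda(hg_y)\,dh.\]
Write the scalar product of $\pi_\lambda$ as a sum of integrals over the $L_y\backslash G_y$. With suitable measures we obtain
\[B(f,f')=|\varpi|^2\sum_yB_y(p_yf,p_yf').\]
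The interchange of integrals is justified by (H3) and \eqref{conv} for $L$, all other integrations being over compact sets. In particular
\begin{equation}\label{induced}
B(f,f')|_{iV}=|\varpi(\lambda)|^2\sum_yb_y^0(p_yf(\lambda),p_yf'(\lambda))\,d\lambda.
\end{equation}

By (b) for $L$, the form $b_y^0$ is a positive definite form in the closed periods of $L$ attached to the vertices $x\in L\cdot y$ with $V_x=V$. Applied to $p_yf(\lambda)$, such a period gives $J_x^P(\lambda)f$, up to a nowhere vanishing exponential in $\lambda$. This proves the formula of (a) on $I_P(\Omega_V)$.

For $\lambda\in iV\cap\CU$ outside the $iV_{x'}$ which do not contain $iV$, Lemmas \ref{adapted} and \ref{geom} show that an invariant form is determined by its restriction to $I_P(\Omega_V)$. Applying this in each variable extends the formula to $I_P$.

Thus $\varpi J_Vf$ is locally square-integrable on $iV$. By Proposition \ref{filtration}, a product $p$ of real linear forms, each nonzero on $V$, maps $\CM$ into $\CM_P(\Omega_V)$. So $pJ_V$ is holomorphic at $0$. A pole along a hyperplane of $iV$ is not locally square-integrable, hence $\varpi J_V$ is holomorphic at $0$.

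\emph{Step 2.} Suppose $\Sigma_\sigma=\emptyset$. If $V_x=V_0$, the orbit $P\cdot x$ is closed and $J_x^P$ is entire. Otherwise $J_x^P$ is holomorphic at $0$ by Step 1, Proposition \ref{periods}(c) and (H1). Subtracting periods orbit by orbit, Lemma \ref{geom} and \eqref{triang} show that for small $\lambda\in i\fa$ every invariant form on $\pi_\lambda$ is uniquely a sum
\begin{equation}\label{expansion}
\sum_{x:\ \lambda\in iV_x}J_x^P(\ell_x,\lambda).
\end{equation}
The $\ell_x$ with $x\in\Omega$ are determined by the restriction of the form to $I_P(\Omega)$.

\emph{Step 3: $b^0$ factors through $J_{V_0}(0)$.} Let $\xi=b^0(\cdot,f')$. Transport it to a form $\xi^P$ on every $I_P$, with coefficients $\ell_x^P$ in \eqref{expansion}. Suppose that $\ell_x^P\ne0$ for some $(P,x)$ with $V=V_x\ne V_0$, and choose such a pair with $\dim P\cdot x$ maximal.

If $P$ is adapted to $V$, the measure \eqref{induced} gives no mass to $iV_0$. Then $\xi^P$ vanishes on $I_P(\Omega_V)$, which contradicts $\ell_x^P\ne0$.

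Otherwise write $P=P(Y)$ with $Y$ generic. Let $P'$ correspond to the first chamber entered by $Y^-+tY^+$ as $t$ decreases from $1$. Let $Q'$ be generated by $P$ and $P'$, and put $d=\dim Q'/P$. The root $\alpha$ separating $P$ from $P'$ satisfies $\theta_x\alpha\ne\pm\alpha$, so $Q'$ is not $\theta_x$-stable. By Proposition \ref{periods}(c),
\[\dim Q'\cdot x=\dim P'\cdot x=\dim P\cdot x+d.\]

Let $\Omega$ be the union of the $Q'$-orbits whose closure contains $x$. Every $P$-orbit in $\Omega$ other than $P\cdot x$ has larger dimension than $P\cdot x$. This is clear outside $Q'\cdot x$. Inside $Q'\cdot x$, an orbit of codimension $d$ gives a point of $P\backslash Q'$ fixed by $U_x$. It is then fixed by $U$, and the base point is the only such point.

Moreover $\Omega$ contains no vertex $x'$ with $V_{x'}=V_0$. Indeed $Q'$ would be $\theta_{x'}$-stable, so $Q'\cdot x'$ would be closed and would contain $x$.

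By maximality, $\xi^P=J_x^P(\ell_x^P,0)$ on $I_P(\Omega)$. The operator $A_{P|P'}$ maps $I_{P'}(\Omega)$ into $I_P(\Omega)$. So Proposition \ref{periods}(c) gives $\ell_x^{P'}\ne0$, contrary to maximality.

\emph{Step 4: if $b^0(f_0,f_0)=0$, then $J_{V_0}(0)f_0=0$.} Use \eqref{triang}, starting with the smallest orbits, to find a section
\[f(\lambda)=f_0+\sum_{V_x\ne V_0}\sum_ic_{x,i}(\lambda)e_{x,i},\]
holomorphic near $0$, such that $J_x(\lambda)f(\lambda)=0$ on $V_{x,\BC}$ whenever $V_x\ne V_0$. By \eqref{expansion}, the measure $B(f,f)$ is concentrated on $iV_0$ near $0$.

The added vectors $e_{x,i}$ are killed by $J_{V_0}$, so they lie in the radical of $b^0$ by Step 3. Hence $B(f,f)=0$ near $0$. Lemma \ref{faithful} gives $J_{V_0}(0)f_0=J_{V_0}(0)f(0)=0$.
\end{proof}

For $V$ regular and $P$ adapted to $V$ we now have a map
\[\Phi_V=\varpi J_V^P:\ \CM\longrightarrow\Lambda_V:=S_V\otimes(E_V^P)^*.\]
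By Lemma \ref{adapted} and \eqref{triang}, it sends $\CM_P(\Omega_V)$ onto $\varpi\Lambda_V$.

\begin{cor}\label{lattice}
Up to a unique isomorphism, $(\Lambda_V,\Phi_V)$ is independent of the adapted $P$. Each $w\in W$ induces a semilinear isomorphism $w:\Lambda_V\to\Lambda_{wV}$ with $\Phi_{wV}\circ w=w\circ\Phi_V$.
\end{cor}
\begin{proof}
The form $B$ is independent of $P$. By Proposition \ref{regular}(a), two choices of $\Phi_V(\lambda)$ therefore differ by an isometry $\Gamma(\lambda)$ for small generic $\lambda\in iV$. Evaluation on the $e_{x,i}$ shows that $\varpi\Gamma$ is holomorphic at $0$. As $\Gamma$ is bounded on $iV$ near $0$, it is holomorphic at $0$. The same applies to $\Gamma^{-1}$. The assertion on $w$ follows in the same way from the $W$-equivariance of $B$.
\end{proof}

Finally let $P=P(Y)$ be arbitrary, with $Y^-$ generic in the regular subspace $V$. Proposition \ref{periods}(c) and (H1) give an isomorphism $u_Y:\Lambda_V\to S_V\otimes(E_V^P)^*$ such that
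\begin{equation}\label{anyP}
J_V^P=\varpi_Y^{-1}\,u_Y\circ\Phi_V,\qquad\varpi_Y(\lambda)=\prod_{\substack{\alpha\in\Sigma_\sigma\\ \alpha(Y)>0,\ \alpha(Y^-)>0}}\langle\alpha,\lambda\rangle.
\end{equation}

\section{A symmetry of the zeros of the Plancherel density}\label{s6}

In this section $V$ is regular and $\Lambda_V\ne0$. One expects $\Sigma_\sigma$ to be stable under $\theta_x$ when $V_x=V$. We prove a slightly weaker statement, which suffices.

\begin{prop}\label{symmetry}
There is a linear involution of $\fa$ which normalizes $W$ and has fixed space $V$.
\end{prop}

The first lemma is immediate for unimodular pairs, since $E_x^P$ is then independent of $P$.

\begin{lem}\label{wall}
Let $P_+$ and $P_-$ be adjacent along a root $\beta\in V$, let $Q=LU_Q$ be the group they generate, and put $V'=V\cap\beta^\perp$. Let $x$ be a vertex with $V_x=V$ and $E_x^{P_+}\ne0$. Then the numbers
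\[c_\pm=\sum_{x'\in L\cdot x,\ V_{x'}=V'}\dim E_{x'}^{P_\pm}\]
are equal.
\end{lem}
\begin{proof}
We have $\delta_{x'}^{P_\pm}=\delta_{x'}^Q\,\delta_{x'}^{P_\pm\cap L}$ for every vertex $x'\in L\cdot x$. Since $E_x^{P_+}\ne0$, the character $\delta_x^Q$ is trivial on $A_L\cap L_x$. So $(L,L_x)$ is tempered by Lemma \ref{modulus}(b).

Let $G'$ be the unique $F$-almost simple normal subgroup of $L$ not contained in $M$. We claim that there is $n\in G'$ such that $z=n^{-1}\theta_x(n)$ is central in $L$ and
\[\langle\delta_x^Q,\Ad(n^{-1})Z\rangle=-\langle\delta_x^Q,Z\rangle\quad\text{for all cocharacters $Z$ of $G'_x$.}\]
If all these numbers vanish, take $n=e$.

Otherwise the identity component of $G'_x$ has a nontrivial central cocharacter $D$. Then $\theta_x=-1$ on the nonzero weight spaces of $D$. These generate $\fg'$. So $\fg'_x$ is the zero weight space, and the sum of the positive weight spaces is abelian. Hence $\theta_x$ fixes pointwise a maximal split torus of $G'$, and $D$ is a multiple of a minuscule coweight of the relative root system. If $D$ is Weyl conjugate to $-D$, a representative $n$ of the Weyl element proves the claim.

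In the remaining cases the root systems of $G'$ and $G'_x$ are
\[(A_{p+q-1},A_{p-1}\times A_{q-1})\text{ with }p>q,\qquad(D_r,A_{r-1})\text{ with $r$ odd},\qquad(E_6,D_5).\]
All roots then have the same multiplicity $m$. Let $h$ be the Coxeter number of the first system, $h'$ that of the largest component of the second, and $a$ a root of this component. In an irreducible simply laced system with Coxeter number $h$ one has $\sum_{b>0}|b(a^\vee)|=2(h-1)$. Therefore
\[\varphi_L(a^\vee)=m(h+1-2h').\]
This is negative except in the first case with $p=q+1$, where $G'$ has type $A_{2q}$. But $\theta_x$ preserves each conjugacy class of parabolic subgroups of $G'$, and it maps the maximal parabolic subgroup $P_+\cap G'$ to its opposite. This is impossible in type $A_{2q}$. The claim is proved.

The map $\iota:l\cdot x\mapsto ln\cdot x=z^{-1}(l\cdot x)$ is an $L$-equivariant permutation of $L\cdot x$, and $\theta_{\iota x'}=\theta_{x'}$ on $L$. Let $V_{x'}=V'$. The characters $\delta_{x'}^{P_+}$ and $\delta_{\iota x'}^{P_-}$ are both trivial on $A_L\cap L_x$. On the coroot $\beta^\vee$ they are inverse to each other, by the claim and because $\delta_{x'}^{P_+\cap L}\delta_{x'}^{P_-\cap L}=1$. So one is trivial on $A_M\cap M_{x'}$ if and only if the other is. By \eqref{dimE}, $\dim E_{x'}^{P_+}=\dim E_{\iota x'}^{P_-}$.
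\end{proof}

\begin{lem}\label{balance}
For nonzero $\beta\in V$ and generic $Y^+\in V^\perp$,
\[\sum_{\alpha\in\Sigma_\sigma,\ \alpha^-\in\BR_{>0}\beta}\mathrm{sgn}\,\alpha(Y^+)=0,\qquad\text{where }\mathrm{sgn}\,0=0.\]
\end{lem}
\begin{proof}
Take a generic $Y_0$ in $V'=V\cap\beta^\perp$. Put $Y_\pm=Y^++Y_0\pm\epsilon\beta$ for small $\epsilon>0$, and $P_\pm=P(Y_\pm)$. The sum in the statement is the order of $\varpi_{Y_+}/\varpi_{Y_-}$ along the hyperplane $V'$ of $V$. By \eqref{anyP}, $J_V^{P_-}=\Gamma J_V^{P_+}$ for a matrix $\Gamma$, and the order of $\det\Gamma$ along $V'$ is this sum times the rank of $\Lambda_V$. We must show that this order is zero.

This is clear if $P_+=P_-$. Otherwise we may assume that $\beta$ is a root, and we are in the situation of Lemma \ref{wall}. For $Q$-stable $\Omega$ we have $\CM_{P_+}(\Omega)=\CM_{P_-}(\Omega)$. So $\Gamma$ is block triangular, with one block $\Gamma_{\mathcal O}$ for each $Q$-orbit $\mathcal O=Q\cdot x$ such that $V_x=V$ and $E_x^{P_+}=E_x^{P_-}\ne0$.

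A vertex $x'\in\mathcal O$ satisfies $\theta_{x'}(L)=L$, because $Q\cap\theta_{x'}(Q)$ is conjugate to $Q\cap\theta_x(Q)$. So $x'\in L\cdot x$, and $\theta_{x'}=\theta_x$ on $\beta^\perp$. Thus either $V_{x'}=V$ and $P_\pm\cdot x'$ is open in $\mathcal O$, or $V_{x'}=V'$.

Let $\CM_{\mathcal O}$ be the subquotient of $\CM$ attached to $\mathcal O$, localized at the prime ideal of $V'$. For each sign, Proposition \ref{filtration} shows that the vertices of the first kind give a submodule of colength $c_\pm$. Their periods map it isomorphically onto the standard lattice $\bigoplus S_V\otimes E_{x'}^*$, localized in the same way.

The kernel of these periods on $\CM_{\mathcal O}$ is its largest submodule of finite length, say of length $c$. So their image contains the standard lattice with colength $c_\pm-c$. As $\Gamma_{\mathcal O}$ maps one image onto the other, the order of $\det\Gamma_{\mathcal O}$ is $\pm(c_+-c_-)=0$.
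\end{proof}

\begin{proof}[Proof of Proposition \ref{symmetry}]
Let $V=V_x$. Since $V$ is regular, $\alpha^-\ne0$ for all $\alpha\in\Sigma_\sigma$. If $\alpha^+=0$, then $-\theta_x$ fixes $\alpha$.

Otherwise consider the plane $\Pi$ spanned by $\alpha^-$ and $\alpha^+$, and measure angles from $\alpha^-$. Apply Lemma \ref{balance} with $\beta=\alpha^-$ on both sides of the hyperplane $\alpha(Y^+)=0$. It shows that $\Sigma_\sigma\cap\Pi$ has as many roots with angle in $(0,90^\circ)$ as in $(-90^\circ,0)$.

On $\Pi$, the reflections in these roots and the reflection $\theta_x$ generate a finite group preserving a lattice. So the angles are all multiples of $45^\circ$, or all multiples of $30^\circ$. Hence $\Sigma_\sigma\cap\Pi$ is $\theta_x$-stable, unless it spans exactly two lines, with angles $\{30^\circ,-60^\circ\}$ or $\{60^\circ,-30^\circ\}$.

In this exceptional case $\Pi$ is the plane of a component of type $G_2$ of the crystallographic reflection group generated by $W$ and $\theta_xW\theta_x$. All other roots of $\Sigma_\sigma$ are then orthogonal to $\Pi$. On each exceptional plane, take the linear involution which fixes $\alpha^-$ and exchanges the two lines. On the orthogonal complement of these planes, take $-\theta_x$.
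\end{proof}

\section{Proof of the theorem}\label{s7}

Let $W_V$ be the stabilizer of $V$ in $W$. The following lemma is a case of Springer's theory of regular elements \cite{Sp}.

\begin{lem}\label{springer}
Let $V$ be regular with $\Lambda_V\ne0$. Each chamber of $W$ meets exactly one translate $wV$. The group $W_V$ acts faithfully on $V$. The ring $S_V^{W_V}$ is a power series ring, and the restriction $S^W\to S_V^{W_V}$ is surjective.
\end{lem}
\begin{proof}
Let $\tau$ be the involution of Proposition \ref{symmetry}. If $V$ meets a chamber and its translate by $w$, then $\tau$ preserves both, so $\tau w\tau=w$ and $w\in W_V$. This gives the first assertion. The second holds because $V$ is regular.

Choose basic invariants of $W$ which are eigenvectors of $\tau$. Their differentials at a regular point of $V$ form a basis, so exactly $\dim V$ of them have eigenvalue $1$. The others vanish on $V$. We obtain a finite map $V_\BC/W_V\to\BC^{\dim V}$. It is injective on regular points, since $v,wv\in V_\BC$ with $v$ regular forces $\tau w\tau=w$. Hence it is an isomorphism.
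\end{proof}

\subsection{The case $\nu=0$}
We first show that
\[\Phi=(\Phi_V):\ \CM^W\longrightarrow\Big(\bigoplus_{V\text{ regular}}\Lambda_V\Big)^W\]
is bijective. It is injective by Lemma \ref{demazure} and \eqref{anyP}.

Let $a\in\Lambda_V$. Choose $P'$ adapted to $V$, and $m\in\CM_{P'}(\Omega_V)$ with $\Phi_V(m)=\varpi a$. By Lemma \ref{adapted} and Proposition \ref{periods}(b), $\Phi_{V'}(m)=0$ unless $V'\supset V$. Lemma \ref{demazure} then shows that $\Phi(\partial m)-\sum_wwa$ is an invariant element whose components lie in the $\Lambda_{V'}$ with $\dim V'>\dim V$. Surjectivity follows by descending induction on $\dim V$.

The cone $C$ is a chamber of $W$. By Lemma \ref{springer},
\[\CM^W\simeq\bigoplus_{V\in\CD}\Lambda_V^{W_V}.\]
Put $r_V=\dim E_V^P$, which is the rank of $\Lambda_V$, and suppose $r_V>0$. The ring $S_V$ is finite and free over the power series ring $S_V^{W_V}$. So the direct summand $\Lambda_V^{W_V}$ of $\Lambda_V$ is free over $S_V^{W_V}$. Its rank is $r_V$ by Galois descent. Choose a basis $(m_{V,i})$ of it, viewed in $\CM^W$.

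Since $S^W$ maps onto each $S_V^{W_V}$, the $m_{V,i}$ generate $\CM^W$ over $S^W$. By Lemma \ref{demazure} they generate $\CM$ over $S$. For $V\in\CD$, the elements $J_V^P(m_{V,i})$ are independent over $S_V$, and $J_V^P(m_{V',i})=0$ for $V'\ne V$. Consequently $\mathcal T_V=J_V^P(\CM)$ is a free $S_V$-module of rank $r_V$, and
\begin{equation}\label{fibre}
\CM/\fm\CM\simeq\bigoplus_{V\in\CD}\mathcal T_V/\fm\mathcal T_V.
\end{equation}

Choose $f_1,\dots,f_{r_V}\in I_P$ whose images form a basis of $\mathcal T_V$, and a basis $(\ell_j)$ of $E_V$. Define $\mathfrak n_V$ by
\[J_V(\mathfrak n_V(\lambda)\ell_j,\lambda)f_i=\delta_{ij}.\]
For $f\in I_P$, the meromorphic function $\mathfrak J_V(\ell_j,\lambda)f$ is the $j$-th coordinate of $J_Vf$ in this basis. It lies in $S_V$, so it is holomorphic at $0$. By \eqref{fibre}, the forms $\mathfrak J_V(\ell_j,0)$ are a basis of $\Hom_H(I_P^G(\sigma),\BC)$.

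This proves Theorem \ref{main} for $\nu=0$. Corollary \ref{scalar} follows from Proposition \ref{regular}(b) if $\mu(0)\ne0$, and from the fact that $\mathfrak n_V$ is a scalar if $r_V\le1$.

\subsection{Dominant twists}
We use the open orbit argument of \cite[Lemma 6.7]{FLO} and \cite[Theorem 7.5]{LM}. Let $Q=LU_Q\supset P$ be defined by $\nu$. Let $\Omega$ be the union of the open orbits $Q\cdot y$ with $\theta_y(L)=L$ and $\theta_y\nu=-\nu$. Its vertices are those with $\nu\in V_x$, and they lie in the sets $L\cdot y$.

For an orbit $P\cdot x$ outside $\Omega$, with $x$ as in Lemma \ref{geom}, we have
\[\langle\nu,\nu+\theta_x\nu\rangle=\tfrac12\|\nu+\theta_x\nu\|^2>0.\]
By that lemma, for $\lambda\in\fa_\BC$ near $\nu$, an invariant form on $\pi_\lambda$ which vanishes on $I_P(\Omega)$ is zero. By Frobenius reciprocity, restriction to $I_P(\Omega)$ thus gives an injection
\[\Hom_H(\pi_\nu,\BC)\hookrightarrow\bigoplus_y\Hom_{L_y}(I_{P\cap L}^L(\sigma)[\nu],\BC).\]

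The pairs $(L,L_y)$ are tempered, and $\nu$ defines a character of $L$ trivial on $L_y$. So the case already proved gives normalizing matrices and a basis of the right-hand side, indexed as in the theorem. Apply these matrices to the periods of $G$. By integration in stages, on $I_P(\Omega)$ the resulting families are the normalized periods of $L$ composed with the maps $p_y$ of Section \ref{s5}. They are therefore holomorphic at $\nu$ on $I_P(\Omega)$.

If one of them had a polar divisor through $\nu$, its leading coefficient at a generic nearby point of the divisor would be a nonzero invariant form vanishing on $I_P(\Omega)$. So the families are holomorphic at $\nu$, and their values map to a basis under the above injection. This completes the proof of Theorem \ref{main}.\qed

\section{Two counterexamples}\label{s8}

\subsection{Scalar factors do not suffice}

\begin{prop}
Let $F'/F$ be a quadratic extension, possibly $\BC/\BR$. Let $(G,H)=(\SL_2(F'),\SL_2(F))$, let $P$ be a Borel subgroup, and let $\sigma$ be trivial. Then $\Hom_H(I_P^G(\sigma),\BC)$ has dimension two. The regularized periods of \cite{LM}, and the values of periods normalized by scalar factors, all lie on one line. So both parts of \cite[Conjecture 1]{LM} fail as stated.
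\end{prop}
\begin{proof}
The pair is unimodular. There are two open orbits and one closed orbit, each with $\dim E_x=1$. Here $\mu(0)=0$, so Theorem \ref{main} gives dimension two. For $p$-adic $F$ this was known; see \cite[Theorem 8.2]{LM}.

An element of $\GL_2(F)$ exchanges the two open orbits, so the two open periods have the same order at $0$. If they were holomorphic, they would give three independent forms together with the closed period. So both have a pole. Their leading terms, and the values of their holomorphic scalar multiples, then vanish on functions supported in the open orbits. By Lemma \ref{geom} they are multiples of the closed period.
\end{proof}

The missing form is the value at $0$ of a linear combination of the two open periods. Lu and Matringe use exactly this combination in the proof of \cite[Theorem 8.3]{LM}, although their definitions do not allow it. Theorem \ref{main} shows that nothing more than such combinations is ever needed.

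\subsection{Temperedness cannot be dropped}
Let $F$ be $p$-adic, with residue field of order $q$. Let $D$ be the quaternion division algebra over $F$, and $H_n\subset\GL_n(D)$ the unitary group of the antidiagonal Hermitian form. Distinction for these pairs is studied by Verma in \cite{V}. We verify directly the one case that we need.

\begin{prop}
Let $(G,H)=(\GL_3(D),H_3)$ and $M=\GL_2(D)\times\GL_1(D)$, and let $\sigma=\mathrm{St}\otimes1$. Then $I_P^G(\sigma)$ is $H$-distinguished, but $E_x=0$ for every vertex $x$.
\end{prop}
\begin{proof}
Let $\chi=|\mathrm{Nrd}|$. The upper triangular subgroup $P_0\subset P$ is $\theta$-stable, and $\delta_e^{P_0}(\mathrm{diag}(d,u,\bar d^{-1}))=\chi(d)$. So there is a closed period on $I_{P_0}^G(\chi\otimes\chi^{-1}\otimes1)$. It is nonzero on the subrepresentation $I_P^G(\sigma)$, because $P\cap H=P_0\cap H$.

For a vertex $x$ we have $M_x\simeq H_2\times H_1$ and $\delta_x^P=1$. It remains to see that $\mathrm{St}$ is not $H_2$-distinguished. An invariant form on $\mathrm{St}$ is an invariant distribution $T$ of total mass zero on $D\cup\{\infty\}$.

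The group $H_2$ contains the translations by elements of trace zero and the maps $z\mapsto dz\bar d$. So $T|_D$ is $c$ times the regularization of $|z+\bar z|^{-4}dz$, for a constant $c$. The mass of any lattice is then a positive multiple of $c/(1-q^3)$. As $H_2$ also contains $z\mapsto z^{-1}$, the total mass is the sum of the masses of the maximal order and of its maximal ideal. Hence $c=0$, and $T=0$.
\end{proof}

\end{document}
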